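# Vanishing Complexity for Static Sources of Arbitrary Shape in Non-minimal Coupling Metric $f(R)$ Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We study static self-gravitating sources of zero complexity in metric $f(R)$ gravity with a non-minimal curvature-matter coupling, without assuming any spatial symmetry. We prove that an isolated source of this kind with non-constant lapse is a round ball, possibly surrounded by concentric shells, and that its exterior is Schwarzschild. The theorem needs no equation of state or energy condition. It holds for every $f$ and includes General Relativity, where it settles, for regular isolated sources, Herrera's question on matching complexity-free interiors to Weyl exteriors. We then obtain the exact vanishing condition and show that density inhomogeneity need not be cancelled by pressure anisotropy. We construct isotropic, inhomogeneous, complexity-free stars for both standard matter Lagrangians. For a linear coupling and $L_m=-\rho$, we prove a fully relativistic bound on their radius, which is sharp at small mass.

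## 1 Introduction

General Relativity (GR) and its modifications admit a great variety of self-gravitating equilibria, and it is natural to ask which are the simplest. In statistical physics, López-Ruiz et al. [1] measured complexity by combining information with disequilibrium. For relativistic matter a geometric measure has become standard.

Herrera [2] identified the complexity of a static sphere with the scalar $Y_{TF}$ of the orthogonal splitting of the Riemann tensor. He showed that it vanishes when pressure anisotropy cancels density inhomogeneity, and that the Tolman mass then grows as $r^3$. Contreras and Stuchlík [3] used the resulting relation between the metric functions to generate solutions. Arias et al. [4] examined the physical acceptability of complexity-free stars.

Bertolami et al. [5] studied the coupling of a function of curvature to the matter Lagrangian $L_m$, and Bertolami, Lobo and Páramos [6] discussed the choice of $L_m$. Páramos and Bastos [7] considered junction conditions in this theory, and Bertolami and Páramos [8] treated homogeneous spheres. Abbas and Nazar [9] carried the complexity factor over to it. Assuming spherical symmetry, they concluded that zero complexity again means the cancellation of anisotropy against inhomogeneity. Yousaf et al. [10] and Sharif and Naseer [11] treated other couplings, with spherical and cylindrical symmetry respectively.

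Herrera, Di Prisco and Ospino [12] defined three complexity factors for axially symmetric sources. They found non-spherical local solutions on which all three vanish, and argued that complexity and symmetry are largely unrelated. Hernández-Pastora and Herrera [13] computed the complexity of non-spherical sources of the Schwarzschild field. Herrera et al. [14] found non-spherical complexity-free sources with a flat exterior. Herrera's review [15] lists as open whether complexity-free axially symmetric solutions can be matched smoothly to a vacuum Weyl solution. The symmetry theorem of Masood-ul-Alam [16] concerns perfect fluids in GR and does not cover anisotropic stresses.

Our main result is that, for an isolated source, spherical symmetry follows from zero complexity. We also show that the cancellation rule of [9] fails when the coupling is present. The proofs use the classical local theory of functions with pure-trace Hessian, due to Brinkmann [17] and Tashiro [18]. The new ingredient is a pair of first integrals on the free surface of the source.

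The paper is arranged as follows. Sec. **2** sets out the field equations and junction conditions. Sec. **3** treats the structure scalars and derives the surface integrals. Sec. **4** proves the symmetry theorem, gives the exact vanishing condition and constructs the stars. Sec. **5** summarizes the results.

## 2 Relativistic System of Equations for a Static Source with Non-Minimal Coupling

We use signature $(-+++)$, $8\pi G=1$ and unit speed of light. The action is [5, 9]

$$
I=\int d^4x\sqrt{-g}\,\Big[\tfrac12R+h(R)L_m\Big],\qquad h=1+\lambda f(R).\tag{1}
$$

Put $h_R=dh/dR$, $\chi=2h_RL_m$ and $\Phi=1+\chi$. The field equations and their divergence are

$$
\Phi G_{\mu\nu}=hT_{\mu\nu}+(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)\chi-\tfrac12\chi R\,g_{\mu\nu},\tag{2}
$$

$$
\nabla^\mu(hT_{\mu\nu})=L_m\nabla_\nu h.\tag{3}
$$

In vacuum $L_m=0$, and (2) reduces to Einstein's equation.

A static metric has the form $-N^2dt^2+g_{ij}dx^idx^j$, with lapse $N$ and four-velocity $u=N^{-1}\partial_t$. From now on $\nabla$, $\Delta$ and $\mathrm{Ric}$ refer to the spatial metric $g$, while $R$ remains the spacetime curvature scalar. Let $\varepsilon=G_{\mu\nu}u^\mu u^\nu$, and let $S_{ij}$ be the spatial part of $G_{\mu\nu}$. Since $R=2\varepsilon-2\Delta N/N$, Eq. (2) gives

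$$
\varepsilon=h\rho+\Delta\chi-\chi\,\frac{\Delta N}{N},\tag{4}
$$

$$
\Phi S_{ij}=hT_{ij}+\nabla_i\nabla_j\chi-\Big(\Delta\chi+\frac{\nabla N\cdot\nabla\chi}{N}+\frac12\chi R\Big)g_{ij}.\tag{5}
$$

### 2.1 Isolated sources and junction conditions

An *isolated source* is a static solution with the following properties.

* **(A1)** The space $(\mathcal M,g)$ is connected, complete, non-compact and without boundary. The lapse is positive and tends to $1$ at infinity.
* **(A2)** Matter occupies a bounded open set $\Omega$ with smooth boundary, and the rest is vacuum. We call the closures of the components of $\Omega$ and of $\mathcal M\setminus\overline\Omega$ *pieces*. All fields are smooth on each piece, up to its boundary.
* **(A3)** The Darmois conditions hold on $\partial\Omega$: the induced metric, the second fundamental form, $N$ and $\partial_nN$ are continuous, where $n$ is the unit normal.

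There may be several bodies and cavities, of any topology. The surface is not assumed to be an equipotential.

By (A3), $g$ and $N$ are $C^{1,1}$. The Gauss–Codazzi equations make $S_{ij}n^j$ continuous, so

$$
S_{ij}n^j=0\quad\text{on }\partial\Omega.\tag{6}
$$

The curvature and $T_{\mu\nu}$ are bounded near $\partial\Omega$. A jump of $\chi$ or $\partial_n\chi$ would therefore leave an unbalanced $\delta'$ or $\delta$ term in (2). Hence

$$
\chi=\partial_n\chi=0\quad\text{on }\partial\Omega.\tag{7}
$$

We need two known facts about vacuum.

* **(V1)** A static vacuum solution is real analytic in the interior of its domain [19].
* **(V2)** Two smooth Ricci-flat Riemannian metrics with the same induced metric and second fundamental form on a compact boundary agree near it, up to a diffeomorphism fixing the boundary ([20], Theorem 4; see also [21]).

We apply (V2) to $N^2d\tau^2+g$, with $\tau$ periodic.

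### 2.2 Spherical sources and the mass function

Let $d\omega^2$ be the unit round metric, and let a prime denote $d/ds$. For a spherical source we write

$$
g=ds^2+r(s)^2d\omega^2,\qquad \eta=r',\qquad w=\frac{1-\eta^2}{r^2},\qquad D=-\frac{r''}{r}-w.\tag{8}
$$

The mass function is $m=r^3w/2$, and the Tolman mass is $r^2N'$. The Einstein tensor has components

$$
\varepsilon=2D+3w,\qquad S_r=-w+\frac{2\eta N'}{rN},\qquad S_\perp=-D-w+\frac{N''}{N}+\frac{\eta N'}{rN}.\tag{9}
$$

One has $rw'=2\eta D$. On a smooth ball this gives

$$
r^3w=\int_0^s r^2\eta\,\varepsilon\,ds,\qquad 2r^3D=\int_0^s r^3\varepsilon'\,ds.\tag{10}
$$

On a sphere where $S_r=0$ and $N'\ne0$, Eq. (9) forces $\eta\neq0$ and $m\ne0$. The data $(r,\eta,N,N')$ are then those of a sphere in the Schwarzschild solution of mass $m$, with $N=\kappa\sqrt{1-2m/r}$ for a constant $\kappa>0$. In that solution

$$
|\nabla N|^2=\frac{\kappa^2m^2}{r^4}=\frac{(\kappa^2-N^2)^4}{16\kappa^6m^2}.\tag{11}
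$$

## 3 Scalar Structures

In a static spacetime the electric part $Y_{\mu\nu}=R_{\mu\alpha\nu\beta}u^\alpha u^\beta$ of the Riemann tensor is $Y_{ij}=\nabla_i\nabla_jN/N$. The complexity factors are the components of its trace-free part. There is one in spherical symmetry [2], three in axial symmetry [12] and five in general. A source thus has *zero complexity* when

$$
\nabla_i\nabla_jN=\psi\,g_{ij}\quad\text{in }\Omega\tag{12}
$$

for some function $\psi$. We first recall the local consequences of (12), following [17, 18].

Put $W=|\nabla N|$. The divergence of (12) and its contraction with $\nabla N$ give

$$
\nabla\psi=-\tfrac12\mathrm{Ric}(\nabla N),\qquad d(W^2)=2\psi\,dN.\tag{13}
$$

So $(\nabla N,\psi)$ obeys a linear homogeneous system along every curve. If both vanish at one point of a matter piece, $N$ is constant on that piece. Otherwise every critical point in the piece, including any on its boundary, has $\psi\neq0$ and is isolated.

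Where $W\ne0$, Eq. (13) shows that $W$ is locally a function of $N$. The field $\xi=\nabla N/W$ is then geodesic, and by (12) the level surfaces have principal curvatures $\psi/W$. With $s$ the arc length along $\xi$, this gives locally

$$
g=ds^2+W(s)^2\sigma,\qquad N'=W,\qquad W'=\psi,\tag{14}
$$

where $\sigma$ is a two-dimensional metric independent of $s$. Its Gauss curvature $K_\sigma$ equals $W^2$ times that of the level surface. It is constant along $\xi$, but may vary across the surface. The tensor $S_{ij}$ has eigenvalue $S_r$ along $\xi$ and a double eigenvalue $S_\perp$ orthogonal to $\xi$:

$$
S_r=\frac{\psi^2-K_\sigma}{W^2}+\frac{2\psi}{N},\qquad S_\perp=\frac{\psi'}{W}+\frac{2\psi}{N}.\tag{15}
$$

These relations extend to $\partial\Omega$ by continuity.

Let $o\in\Omega$ be a critical point with $\psi(o)=c\neq0$. By (12), $\nabla N$ is tangent to each geodesic from $o$, so $N$ is constant on small geodesic spheres. Letting $s\to0$ in (14) shows that $\sigma=d\omega^2/c^2$. Near $o$ the metric therefore has the form (8), with $N'=cr$.

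We now bring in the free surface. Let $\Gamma$ be a connected component of $\partial\Omega$. The second relation in (15) says that

$$
d(N^2\psi)=N^2S_\perp\,dN .
$$

At a point of $\Gamma$ where $N|_\Gamma$ has non-zero differential, $n$ has a component orthogonal to $\xi$. Then (6) gives $S_\perp=0$. At every other point of $\Gamma$ with $W\neq0$, the right-hand side vanishes along $\Gamma$ because $dN$ does. Where $W=0$, we have $d\psi=0$ by (13).

Thus $N^2\psi$ is constant on $\Gamma$. Integrating the second equation of (13) along $\Gamma$, we obtain constants $\alpha,\beta$ such that

$$
\psi=\frac{\alpha}{N^2},\qquad W^2=\beta-\frac{2\alpha}{N}\qquad\text{on }\Gamma.\tag{16}
$$

Neither integral involves $f$, $L_m$ or an equation of state.

## 4 The Vanishing Condition of Complexity Factor

### 4.1 Zero complexity forces spherical symmetry

Consider an isolated source satisfying (12), with $N$ not constant.

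**Step 1: there is a centre.** Since $N\to1$, the lapse attains a global extreme value different from $1$ on a non-empty set $Z$, where $\nabla N=0$. In vacuum $N$ is harmonic. By the strong maximum principle and Hopf's boundary lemma, a vacuum piece that meets $Z$ lies in $Z$.

Suppose that $Z$ contains no point of $\Omega$ with $\psi\ne0$. A matter piece that meets $Z$ at an interior point then has constant $N$. If it meets $Z$ on a boundary component, the adjacent vacuum piece lies in $Z$. That whole component then consists of critical points, and again $N$ is constant on the piece. So $Z$ contains every piece it meets, and $Z=\mathcal M$, a contradiction.

Hence there is an extremum $o\in\Omega$ with $\psi(o)\ne0$. We take it to be a minimum. For a maximum one reverses $\xi$ and argues in the same way.

**Step 2: the largest symmetric ball.** Call $\bar s$ *admissible* if $o$ has an open neighbourhood $U=\{s<\bar s\}$ on which:

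* $g$ has the form (8);
* $N=N(s)$, with $N'>0$ for $s>0$;
* each sphere $s=\text{const}$ either misses $\partial\Omega$ or is a component of it.

Small values are admissible by Sec. 3. The neighbourhoods are nested, because their radial lines are integral curves of $\xi$. So there is a largest admissible $\bar s\le\infty$. Suppose it is finite.

Since $\partial\Omega$ has finitely many components, the spheres just below $\bar s$ lie in the interior of one piece $\mathcal P$. There $N'=cr$ if $\mathcal P$ is matter, and $N'=c/r^2$ if it is vacuum, for some constant $c>0$. By completeness the radial lines have endpoints, which form $\mathcal S=\partial U$. The curvature is bounded on the compact set $\overline U$, so $r$ is bounded.

If $N'(\bar s)=0$, it follows that $r(\bar s)=0$ and $\mathcal S$ is a point. Then $U$ is open and closed in the connected set $\mathcal M\setminus\mathcal S$, which makes $\mathcal M$ compact. This is excluded.

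Therefore $W>0$ on $\mathcal S$, and $\mathcal S$ is the image of a sphere under the flow of $\xi$. It is a round, umbilic, embedded sphere, with constant $N$, $W$ and mean curvature. It is also a connected component of the regular part of a level set of $N$.

**Step 3: if $\mathcal S$ meets a component $\Gamma$ of $\partial\Omega$, then $\mathcal S=\Gamma$.**

First let $\mathcal P$ be vacuum. Eq. (11) holds on an open subset of $\mathcal P$. By (V1) it holds throughout $\mathcal P$, and so on $\Gamma$. Comparison with (16) gives

$$
N(\kappa^2-N^2)^4=16\kappa^6m^2(\beta N-2\alpha)\quad\text{on }\Gamma .
$$

This equation of degree nine has finitely many roots, so $N$ and $W$ are constant on $\Gamma$. Thus $\Gamma$ and $\mathcal S$ are intersecting components of the same regular level surface, and they coincide.

Next let $\mathcal P$ be matter, and take $y\in\mathcal S\cap\Gamma$. Since $\mathcal S\subset\mathcal P$, the two surfaces are tangent at $y$. So $\xi$ is transverse to $\Gamma$ and points out of $\mathcal P$ near $y$. Integral curves traced backwards from points of $\Gamma$ near $y$ therefore stay in $\mathcal P$ and enter $U$, where $K_\sigma=c^2$. Hence $K_\sigma=c^2$ on $\Gamma$ near $y$.

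At these points $n\cdot\xi\ne0$, so (6) gives $S_r=0$. By (15) this reads $\psi^2+2\psi W^2/N=c^2$. Inserting (16), we find

$$
c^2N^4-2\alpha\beta N+3\alpha^2=0.\tag{17}
$$

As $c\ne0$, the lapse is constant on $\Gamma$ near $y$, and $\Gamma$ agrees with $\mathcal S$ there. The intersection $\mathcal S\cap\Gamma$ is thus open and closed in both surfaces, which gives $\mathcal S=\Gamma$.

**Step 4: continuation.** By Step 3, a thin collar beyond $\mathcal S$ lies in a single piece. If that piece is matter, (14) and (A3) extend the form (8) into the collar. If it is vacuum, then $S_r=0$ on $\mathcal S$. The data on $\mathcal S$ are then Schwarzschild data by Sec. 2.2, and (V2) extends (8) into the collar. Either case contradicts the maximality of $\bar s$.

So $\bar s=\infty$. The set $U$ is complete and open, hence equal to $\mathcal M$. The outermost piece is a Schwarzschild end, with $\kappa=1$ by (A1). We have proved our main result.

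> **Theorem 1.** For any $\lambda$, $f$ and $L_m$, an isolated source with zero complexity and non-constant lapse is spherically symmetric. The space is $\mathbb R^3$, and $\Omega$ is a round ball together with at most finitely many concentric shells. The exterior is Schwarzschild, with mass $M\ne0$. In each matter layer the line element is
> $$-\Big(N_0+c\int r\,ds\Big)^2dt^2+ds^2+r(s)^2d\omega^2,\tag{18}$$
> with constants $N_0$ and $c\neq0$. If $\Omega$ is connected, with areal radius $r_\Sigma$, then $c=M/r_\Sigma^3$.

Conversely, (18) satisfies (12). This is the form known in spherical symmetry [2, 3], so those geometries exhaust the isolated complexity-free sources with non-constant lapse.

In particular, no non-spherical Weyl field has such a source, and non-spherical sources of a Schwarzschild field with $M\neq0$ always have non-zero complexity. The proof used the field equations only in vacuum. It therefore applies to every metric theory with Einstein's vacuum equations, under (A1)–(A3).

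The hypothesis on the lapse cannot be dropped. In GR, $N\equiv1$ together with any compactly supported deformation of the flat metric defines a source with $Y_{ij}=0$ (compare [14]). The anisotropic solution of [12] does not conflict with the theorem, since its lapse vanishes on the axis.

From now on we assume $h>0$ and $h_R\ne0$ on $\overline\Omega$. We take $L_m=-\rho$ or $L_m=P$, the mean pressure.

The matter then inherits the symmetry. To see this, substitute $L_m=\chi/(2h_R)$ in (4) in the first case, and in the trace of (5) in the second. Either way,

$$
\Delta\chi+a_1(s)\chi'+a_0(s)\chi=a(s)
$$

with radial coefficients. Each non-constant spherical harmonic of $\chi$ obeys a homogeneous second-order ordinary differential equation, with zero data by (7), and so vanishes. Thus $\chi$ is radial, and (2) makes $T_{\mu\nu}$ spherically symmetric.

### 4.2 The exact condition and the isotropic equations

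For a ball, the complexity factor with Herrera's sign is $Y_{TF}=\eta N'/(rN)-N''/N$. By (9), $S_r-S_\perp=D+Y_{TF}$. With $\Pi=P_r-P_\perp$, Eqs. (5) and (10) give

$$
\Phi Y_{TF}=h\Pi+r\Big(\frac{\chi'}{r}\Big)'-\frac{\Phi}{2r^3}\int_0^sr^3\varepsilon'\,ds,\tag{19}
$$

where $\varepsilon$ is given by (4). Where $\Phi\neq0$, the complexity therefore vanishes exactly when

$$
h\Pi=\frac{\Phi}{2r^3}\int_0^sr^3\varepsilon'\,ds-r\Big(\frac{\chi'}{r}\Big)'.\tag{20}
$$

For $\lambda=0$ this is the condition of [2]. It differs from that of [9], which starts from the GR identity $Y_{TF}=\Pi/2+E$, with $E$ the Weyl scalar. When $\lambda\neq0$, that identity requires $S_r-S_\perp$ in place of $\Pi$.

We call an isolated source an *isotropic star* if it has connected $\Omega$, zero complexity, $M>0$ and $T_{ij}=p\,g_{ij}$. In GR, Eq. (20) makes such a star homogeneous. To treat $\lambda\neq0$, put

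$$
z=\frac{\chi'}{r},\qquad\gamma=\frac cN,\qquad J=2\eta z-\Phi w .
$$

Eqs. (4), (5) and (9) become

$$
rz'=\Phi D,\qquad R=4D+6w-6\gamma\eta,\tag{21}
$$

$$
h\rho=(1-\chi)D+3w-3\eta z+3\gamma\eta\chi,\tag{22}
$$

$$
hp=J+2\Phi\gamma\eta+\gamma r^2z+\tfrac12\chi R.\tag{23}
$$

Where $\eta\ne0$, the first equation of (21) is equivalent to $J'=-rz\varepsilon$. Taking $x=r^2$ as independent variable, we obtain

$$
\gamma_x=-\frac{\gamma^2}{2\eta},\qquad\chi_x=\frac{z}{2\eta},\qquad J_x=-\frac{z(2D+3w)}{2\eta},\qquad xw_x=D,\tag{24}
$$

with $\eta=\sqrt{1-xw}$ and $z=(J+\Phi w)/(2\eta)$. The junction conditions (6) and (7) are

$$
\chi=0,\qquad z=0,\qquad J+2\gamma\eta=0\qquad\text{at }r=r_\Sigma.\tag{25}
$$

Conversely, take a solution of (24) and (25) that is analytic in $x$ and has $\gamma,\eta>0$. Put $ds=dr/\eta$ and $N=c/\gamma$, with $c$ the surface value of $\gamma\eta$. The metric is smooth at the centre, has zero complexity, and matches Schwarzschild with $M=cr_\Sigma^3$. With $\rho$ and $p$ defined by (22) and (23), it is an isotropic star provided that $\chi=2h_RL_m$. This last relation determines $D$.

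Every isotropic star has $\rho=0$ at the surface. For $L_m=-\rho$ this follows from (7). For $L_m=p$, Eq. (7) gives $p=p'=0$ there, and (3) gives $p'=-(\rho+p)\gamma r$. Then (22) yields $D=-3w$ at the surface, and (21) gives

$$
\chi''=-\frac{6M}{r_\Sigma^3},\qquad R=-\frac{18M}{r_\Sigma^3}\qquad\text{at }r=r_\Sigma.\tag{26}
$$

Thus **$h_RL_m<0$ just below the surface, and an isotropic star is never homogeneous.** Uniform density would mean $\rho\equiv0$, hence $\chi\equiv0$, contradicting (26).

To construct solutions we use the Briot–Bouquet theorem [22] in its standard form for systems. Let $\mathbf G(x,\mathbf y;a)$ be analytic, with $\mathbf G(0,0;a)=0$, and suppose that no eigenvalue of $\partial_{\mathbf y}\mathbf G(0,0;a_0)$ is a positive integer. Then, for $a$ near $a_0$, the system $x\mathbf y_x=\mathbf G$ has a unique analytic solution with $\mathbf y(0)=0$. This solution is analytic in $a$, because the matrices $(j-\partial_{\mathbf y}\mathbf G)^{-1}$, $j\geq1$, which generate its Taylor coefficients, are uniformly bounded.

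### 4.3 Isotropic stars for $L_m=-\rho$

Let $f$ be analytic near $R=0$, with $h(0)>0$ and $h_R(0)>0$. The model $f=e^{\alpha R}$ of [9] qualifies when $\lambda,\alpha>0$. Put

$$
k^2=\frac{h(0)}{2h_R(0)},\qquad j_0(y)=\frac{\sin y}{y},
$$

and let $\vartheta\approx4.4934$ be the first positive root of $\tan y=y$. It is the first positive zero of $dj_0/dy$.

The relation $\chi=-2h_R\rho$ equates the right-hand side of (22) to $-h\chi/(2h_R)$. For small $(\gamma,\chi,J,w)$ and bounded $x$, the implicit function theorem solves this for an analytic function

$$
D=-k^2\chi+\tfrac32(J-w)+\text{terms of second order}.\tag{27}
$$

Write $(\gamma,\chi,J,w)=\delta\,(\hat\gamma,\hat\chi,\hat J,\hat w)$ with $\hat\gamma(0)=1$. The rescaled system (24) is analytic in $\delta$, including at $\delta=0$.

The condition $D=0$ at the centre fixes $\hat w(0)$. The Briot–Bouquet eigenvalues are $0,0,0$ and $-\frac32+O(\delta)$. So there is a regular solution depending analytically on $\delta$, $\hat\chi(0)$ and $\hat J(0)$. The system is non-singular for $x>0$, so for small $\delta$ this solution extends over any compact interval on which the $\delta=0$ solution exists.

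At $\delta=0$ the metric is flat, $\hat\gamma=1$, and $\hat J$ is constant. Since $\Delta\chi=\Phi D+3\eta z$, Eq. (27) gives $\Delta\hat\chi+k^2\hat\chi=3\hat J$. Hence

$$
\hat\chi=\frac{3\hat J}{k^2}+A\,j_0(kr).
$$

With (25), this is the radial case of Schiffer's overdetermined problem. It is solved by

$$
\hat J=-2,\qquad kr_\Sigma=\vartheta,\qquad A=\frac{6}{k^2j_0(\vartheta)}<0 .
$$

At $\vartheta$ the first derivative of $j_0$ vanishes and the second equals $-j_0(\vartheta)\neq0$. The Jacobian of (25) with respect to $(\hat J,r_\Sigma,A)$ is therefore triangular and non-singular. The implicit function theorem gives an exact solution for every small $\delta>0$.

At $\delta=0$, the function $z/\delta$ is positive on $[0,r_\Sigma)$ and has a simple zero at $r_\Sigma$. Both properties persist for small $\delta$. So $\chi<0$ inside the star, and $|\chi|\le\text{const}\cdot\chi_x$. Since $\rho=-\chi/(2h_R)$ and $R_x=O(\delta)$, the density is positive and strictly decreasing.

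Eq. (3) reads $(Nhp)'=-\rho\,(Nh)'$. Integrating inwards from $p(r_\Sigma)=0$ gives $|p|\le O(\delta)\rho$. This proves the following.

> **Theorem 2.** Let $L_m=-\rho$, and let $f$ be analytic near $0$ with $h(0)>0$ and $h_R(0)>0$. Isotropic stars exist for all sufficiently small $M>0$. Their density is positive and strictly decreasing, they obey the dominant energy condition, and
> $$r_\Sigma=\frac{\vartheta}{k}+O(M),\qquad h(0)\rho=\frac{6M}{r_\Sigma^3}\Big(1-\frac{j_0(kr)}{j_0(\vartheta)}\Big)+O(M^2).\tag{28}$$

To leading order the radius is fixed by the coupling alone. The theorem does not assert that $p$ is positive. Stars with positive pressure are obtained in Sec. 4.5.

### 4.4 A bound on the radius

Take $f=R$ and $L_m=-\rho$. Consider any isotropic star with $\rho\ge0$ whose areal radius increases outwards, so that $\eta>0$. No smallness is assumed. By (26), $\lambda>0$. Put $k^2=1/(2\lambda)$ and $w_\Sigma=2M/r_\Sigma^3$.

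Here $\rho=k^2(1-\Phi)$, so $\Phi\le1$, and (4) becomes

$$
\Delta\Phi=\Phi\varepsilon-k^2(1-\Phi).\tag{29}
$$

Using $\Delta\Phi=\Phi D+3\eta z$, we can write this as $\Phi\varepsilon-3J=2k^2(1-\Phi)$. Differentiating, with $J'=-\varepsilon\Phi'$, shows that

$$
\Phi^4(2\varepsilon+k^2)=B
$$

is constant.

Suppose $B\le0$. By (29), $\Phi$ cannot vanish on an interval, so $\varepsilon\le-k^2/2$ everywhere. Then (10) gives $w_\Sigma<0$, which is false. Hence $B>0$ and $\Phi>0$, and

$$
\Phi''+\frac{2\eta}{r}\Phi'=F(\Phi):=\frac{B}{2\Phi^3}+\frac{k^2\Phi}{2}-k^2.\tag{30}
$$

The function $F$ is convex, and $F(1)=-3w_\Sigma<0$ by (26).

The quantity $\frac12\Phi'^2+\int_\Phi^1F$ has derivative $-2\eta\Phi'^2/r$ and vanishes at the surface. By (26), $\Phi'\neq0$ just below the surface, so this quantity is positive inside. At any interior critical point of $\Phi$ we thus have $\int_\Phi^1F>0$. Convexity and $F(1)<0$ then force $F(\Phi)>0$, so the point is a strict local minimum.

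The centre is such a point, and a first further critical point could not be one. Hence $\Phi'>0$ between the centre and the surface. It follows that $\rho$ and $\varepsilon$ decrease, with $\varepsilon\ge-3w_\Sigma$. By (10), $D\le0$, so $w\ge w_\Sigma>0$ and $\eta\le1$.

Let $V=r\Phi'$, which is positive inside. Differentiate (30), and use $dF/d\Phi=-3\varepsilon-k^2$ and $r''/r=(w-\varepsilon)/2$. The result is

$$
V''=QV,\qquad Q=\frac2{r^2}-k^2-\frac52(\varepsilon+w)\le\frac{2}{r^2}-b,\qquad b=k^2-5w_\Sigma.\tag{31}
$$

Put $\tau=r_\Sigma-(s_\Sigma-s)$. As $\eta\le1$, the range $0<\tau<r_\Sigma$ lies inside the star, and $r\ge\tau$ there. Hence $Q\le2/\tau^2-b$.

Suppose that $b\,r_\Sigma^2>\vartheta^2$. Let $\varphi=\tau j_1(\sqrt b\,\tau)$, where $j_1=-dj_0/dy$. Then $\varphi''=(2/\tau^2-b)\varphi$, and $\varphi>0$ up to its first zero $\tau_1=\vartheta/\sqrt b<r_\Sigma$. The Wronskian $V\varphi'-V'\varphi$ vanishes at $\tau=0$ and is non-decreasing on $(0,\tau_1)$. At $\tau_1$, however, it equals $V\varphi'<0$. This contradiction proves $b\,r_\Sigma^2\le\vartheta^2$.

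> **Theorem 3.** For $f=R$ and $L_m=-\rho$, isotropic stars with $\rho\ge0$ and $r'>0$ exist if and only if $\lambda>0$. Every such star has strictly decreasing density and satisfies
> $$r_\Sigma^2\le2\lambda\Big(\vartheta^2+\frac{10M}{r_\Sigma}\Big).\tag{32}$$
> In particular $2M<r_\Sigma<7.1\sqrt\lambda$. The stars of Theorem 2 attain equality in (32) in the limit $M\to0$.

All these stars shrink to a point as $\lambda\to0$. Thus the equations reduce to those of GR in this limit, but the solutions do not tend to a homogeneous GR star of finite size.

### 4.5 Causal isotropic stars for $L_m=p$

Now take $f=R$ and $L_m=p$. If $p\ge0$, Eq. (26) requires $\lambda<0$. Assume this, and put $\mu=-1/(2\lambda)>0$. By (23), the relation $\chi=2\lambda p$ is equivalent to

$$
C:=J+2\Phi\gamma\eta+\gamma xz+\mu\chi=0 .
$$

Differentiating with (21) and (24), we find that $C$ is constant if we choose

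$$
D=\frac{\mu z-w(3z+2\Phi\gamma)+4\gamma\eta z-2\Phi\gamma^2\eta-\gamma^2xz}{2z+\Phi\gamma}.\tag{33}
$$

It then suffices to impose $C=0$ at the centre. The third condition in (25) follows from the first two.

Rescale $x=\delta v$ and $\chi=\delta\hat\chi$, and put $\mathbf u=(\gamma,\hat\chi,J)$. The system becomes $\mathbf u_v=\mathbf F$ and $vw_v=D$, where

$$
\mathbf F=\frac1{2\eta}\big(-\delta\gamma^2,\ z,\ -\delta z(2D+3w)\big).
$$

The function $D$ depends on $v$ and $\hat\chi$ only through $\delta v$ and $\delta\hat\chi$.

At $\delta=0$, both $\gamma$ and $J$ are constant, and $C=0$ gives $J=-2\gamma$. With $q=z/\gamma$ we have $w=2\gamma(1+q)$, and

$$
2v\,q_v=\frac{D}{\gamma}=\frac{(\mu/\gamma)\,q-6(1+q+q^2)}{1+2q}.\tag{34}
$$

We seek solutions with $w_v(0)=-\mu$, keeping $\hat\chi(0)$ as a parameter. The central values of $(J,\gamma,w)$ must satisfy three equations: $C=0$, $D=0$, and the derivative of $vw_v=D$ at $v=0$. The last has the form $\partial_wD=1+O(\delta)$. At $\delta=0$ they reduce in turn to

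$$
J=-2\gamma,\qquad\frac\mu\gamma=6\Big(1+q+\frac1q\Big),\qquad\frac{3(1/q-q)}{1+2q}=1.\tag{35}
$$

The third equation has the simple root $q_0=(\sqrt{61}-1)/10\in(0,1)$. The second then fixes $\gamma$, and the first fixes $J$, each non-degenerately. So the central values exist for small $\delta$ and are analytic in $(\delta,\hat\chi(0))$.

Substitute $\mathbf u=\mathbf u(0)+v(\mathbf F(0)+\boldsymbol\zeta)$ and $w=w(0)+v(\zeta_0-\mu)$. This gives

$$
v\boldsymbol\zeta_v=\mathbf F-\mathbf F(0)-\boldsymbol\zeta,\qquad v(\zeta_0)_v=\frac Dv+\mu-\zeta_0 .
$$

By the choice of central values, the right-hand sides are analytic and vanish at $v=0$, $\boldsymbol\zeta=0$, $\zeta_0=0$. The Jacobian there is triangular, with eigenvalues $-1,-1,-1$ and $\partial_wD-1=O(\delta)$. The Briot–Bouquet theorem gives a solution analytic in $(v,\delta,\hat\chi(0))$.

At $\delta=0$ we have $q(0)=q_0$ and $q_v(0)<0$, and (34) reads

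$$
v\,q_v=-\frac{3(q_0-q)(1/q_0-q)}{1+2q}.
$$

So $q$ reaches zero at a finite $v_\Sigma$, with $q_v<0$ on $[0,v_\Sigma]$. Neither $q$ nor $v_\Sigma$ depends on $\hat\chi(0)$, and

$$
\hat\chi(v_\Sigma)=\hat\chi(0)+\frac\gamma2\int_0^{v_\Sigma}q\,dv .
$$

The conditions $z=\hat\chi=0$ therefore determine $(v_\Sigma,\hat\chi(0))$, with non-singular Jacobian. They can be solved for every small $\delta>0$.

At $\delta=0$ we have $D\le0$, so $R\le\gamma(12q_0+6)<2\mu$. Hence $h=1-R/(2\mu)>0$ for small $\delta$.

Since $z>0$ inside, $p=-\mu\delta\hat\chi$ is positive and decreasing. Eq. (3) gives $\rho=\mu z/\gamma-p$, which tends to $\mu q$ in $C^1$ as $\delta\to0$. Thus $\rho_v<0$ on the closed interval, and $\rho$ vanishes at the surface. The pressure is then an analytic function of $\rho$, with $0\le dp/d\rho=O(\delta)$.

> **Theorem 4.** For $f=R$ and $L_m=p$, isotropic stars with $p\ge0$ exist if and only if $\lambda<0$. For each $\lambda<0$ there is a one-parameter family in which $\rho$ and $p$ are positive inside, decrease strictly and vanish at the surface. Each member has an analytic barotropic equation of state with $0\le dp/d\rho<1$ and $p\le\rho$. As $M\to0$ along the family, the central density tends to $(\sqrt{61}-1)/(20|\lambda|)$.

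## 5 Conclusions

We have examined zero complexity in non-minimally coupled metric $f(R)$ gravity for static sources of arbitrary shape. The condition makes the Hessian of the lapse pure trace, and the free surface supplies the two integrals (16). Together they force the geometry (18) and a Schwarzschild exterior. The spherical symmetry assumed in [2, 9] is therefore a consequence of zero complexity, and the question in [15] has a negative answer for every non-spherical Weyl exterior of a regular isolated source.

The exact vanishing condition is Eq. (20), which reduces to Herrera's for $\lambda=0$. With the coupling present, it does not require anisotropy to cancel inhomogeneity. Isotropic complexity-free stars exist for both standard Lagrangians, and all of them are inhomogeneous. For a linear coupling, the two Lagrangians require opposite signs of $\lambda$. With $L_m=-\rho$ the radius obeys (32), and with $L_m=p$ there are stars of causal barotropic matter.

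Theorem 1 and the bound (32) hold at any compactness, while the existence proofs cover small masses. We have not addressed stability, or sources with rotation, horizons or surface layers. It would be interesting to extend the symmetry theorem to theories whose vacuum equations differ from Einstein's.
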